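\documentclass[12pt]{article}
\usepackage{sectsty}
\sectionfont{\centering}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Sharp regularity and singular points of measures with H\"older anisotropic doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
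Let $\mu$ be a Radon measure on $\R^d$ whose doubling ratio, computed on a $\beta$-H\"older field of ellipses, converges at rate $r^\alpha$ to that of $n$-dimensional Lebesgue measure. We prove that outside a closed set of dimension at most $n-3$, the support of $\mu$ is a $C^{1,\gamma}$ submanifold with $\gamma=\min\{\alpha/2,\beta\}$. This exponent is optimal in every codimension if $\beta\ge\alpha/2$, in particular for round balls, and for all $\alpha,\beta$ in codimension at least two. In codimension one we prove that the singular set is itself an $(n-3)$-dimensional submanifold, near which the support is a diffeomorphic image of the Kowalski--Preiss cone.
\end{abstract}

\section{Introduction}

Let $\mu$ be a nonzero Radon measure on $\R^d$ with support $\Sigma$, and let $1\le n<d$ be an integer. We ask how smooth $\Sigma$ must be if the masses of small balls, or ellipses, centered on $\Sigma$ scale like $r^n$ up to a given error.

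Given a continuous field $\Lambda$ of symmetric positive definite matrices on $\R^d$, put $B_\Lambda(X,r)=X+\Lambda(X)B(0,r)$. By a theorem of Preiss \cite{Pre87} for round balls, extended to ellipses by Casey, Goering, Toro and Wilson \cite{CGTW25}, $\mu$ is $n$-rectifiable if $r^{-n}\mu(B_\Lambda(X,r))$ has a positive finite limit almost everywhere. Our hypotheses are quantitative: for every compact set $K$ there is $C_K$ such that
\begin{gather}
\|\Lambda(X)-\Lambda(Y)\|\le C_K|X-Y|^\beta,\qquad X,Y\in K,\label{holder}\\
\left|\frac{\mu(B_\Lambda(X,tr))}{\mu(B_\Lambda(X,r))}-t^n\right|\le C_Kr^\alpha,\qquad X\in\Sigma\cap K,\ t\in[\tfrac12,1],\ r\in(0,1].\label{doubling}
\end{gather}
Condition \eqref{doubling} follows from the density estimate
\begin{equation}\label{density}
\left|\frac{\mu(B_\Lambda(X,r))}{\omega_nr^n}-1\right|\le C_Kr^\alpha,\qquad X\in\Sigma\cap K,\ r\in(0,1],
\end{equation}
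where $\omega_n$ is the volume of the unit ball of $\R^n$. Flatness is measured by
\[
\beta_\Sigma(X,r)=\inf_P\sup_{Y\in\Sigma\cap B(X,r)}\frac{\dist(Y,P)}r,\qquad
b\beta_\Sigma(X,r)=\inf_P\frac{D[\Sigma\cap B(X,r);P\cap B(X,r)]}r,
\]
where $P$ ranges over $n$-planes through $X$ and $D$ is Hausdorff distance. The \emph{regular set} $\cR$ consists of the points $X\in\Sigma$ with $b\beta_\Sigma(X,r)\to0$ as $r\to0$. The \emph{singular set} is $\cS=\Sigma\setminus\cR$. Singular points do occur: Kowalski and Preiss \cite{KP87} showed that for $n\ge3$, surface measure on
\[
\cC=\{x\in\R^{n+1}:x_4^2=x_1^2+x_2^2+x_3^2\}
\]
satisfies \eqref{density} with $\Lambda=\mathrm{Id}$ and no error.

For round balls, David, Kenig and Toro \cite{DKT01} proved that in codimension one a sufficiently flat $\Sigma$ is a $C^{1,\gamma}$ submanifold for some $\gamma(\alpha)>0$. Preiss, Tolsa and Toro \cite{PTT09} proved this for $\cR$ in every codimension. Nimer \cite{Ni18} showed that $\dim_{\mathcal H}\cS\le n-3$, and in codimension one Badger and Lewis \cite{BL15} gave the same bound for the Minkowski dimension. Tejeda \cite{Te25} introduced the anisotropic conditions above and obtained, for $d=n+1$, both the dimension bound and $C^{1,\gamma}$ regularity of $\cR$ for some $\gamma(\alpha,\beta)>0$. These theorems do not identify the best exponent. Our first two results address it, and to our knowledge the first is new even for round balls.

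\begin{theorem}\label{thm1}
Let $1\le n<d$, $\alpha\in(0,2)$ and $\beta\in(0,1]$, and assume \eqref{holder} and \eqref{doubling}. Then $\cR$ is an $n$-dimensional $C^{1,\gamma}$ submanifold of $\R^d$, where
\[
\gamma=\min\{\alpha/2,\beta\}.
\]
The set $\cS$ is closed. It is empty if $n\le2$ and has Hausdorff dimension at most $n-3$ otherwise. Moreover, $X\in\Sigma\cap K$ is regular whenever $\limsup_{r\to0}\beta_\Sigma(X,r)<\delta_K$, where $\delta_K>0$ depends only on $n$, $d$, $\Lambda$ and the compact set $K$.
\end{theorem}

In particular, under the flatness hypothesis of \cite[Theorems 1.1 and 1.2]{Te25}, all of $\Sigma$ has this regularity.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(a)] Let $1\le n<d$ and $\alpha\in(0,2)$. If a closed set $\Sigma\subset\R^d$ is an $n$-dimensional $C^{1,\alpha/2}$ submanifold, then $\mathcal H^n|_\Sigma$ satisfies \eqref{density} with $\Lambda=\mathrm{Id}$.
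\item[(b)] Let $d\ge n+2$ and $\beta\in(0,1)$. There are $\Lambda$ satisfying \eqref{holder} and $\mu$ satisfying \eqref{density} with $\alpha=2$ such that $\Sigma$ is a $C^{1,\beta}$ graph which is not $C^{1,\gamma}$ for any $\gamma>\beta$.
\end{enumerate}
\end{theorem}

Thus the exponent of Theorem \ref{thm1} cannot be raised if $\beta\ge\alpha/2$ or if $d\ge n+2$. For round balls we get a characterization: the supports of measures satisfying \eqref{doubling} with $\cS=\varnothing$ are exactly the closed $C^{1,\alpha/2}$ submanifolds.

The shape of $\Sigma$ near a singular point was determined by Lewis \cite{Le13} for round balls and $(n,d)=(3,4)$, with an unspecified exponent. He left higher dimensions open. Our third result covers them.

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm1}, let $d=n+1$ and $n\ge3$.
\begin{enumerate}
\item[(a)] $\cS$ is empty or is an $(n-3)$-dimensional submanifold without boundary, of class $C^{1,a}$ for every $a<\min\{\alpha,\beta\}$.
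\item[(b)] Let $X_0\in\cS$, $0<\gamma\le\alpha/2$ and $\gamma<\beta$. There is a $C^{1,\gamma}$ diffeomorphism $F$ from a neighborhood $U$ of $0$ in $\R^{n+1}$ onto a neighborhood of $X_0$ such that $F(0)=X_0$ and $F(\cC\cap U)=\Sigma\cap F(U)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two questions are not settled here. When $d=n+1$ and $\beta<\alpha/2$, we do not know whether the exponent $\beta$ in Theorem \ref{thm1} is optimal. We also do not know whether $\gamma=\beta$ is allowed in Theorem \ref{thm3}(b) when $\beta\le\alpha/2$.
\end{remark}

The proofs in \cite{DKT01,PTT09,Te25} first pass from \eqref{doubling} to \eqref{density} and then extract an approximate quadratic equation for $\Sigma$. Both steps cost part of the exponent. We argue instead as follows.
\begin{enumerate}
\item[Step 1.] If $\beta_\Sigma$ decays too slowly, blow up at a nearly worst ball and divide the height of $\Sigma$ by the flatness. This produces a nonaffine function $v$ of subquadratic growth.
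\item[Step 2.] Test \eqref{doubling} against radial kernels whose Fourier transforms on $\R^n$ vanish near the origin. This gives a quadratic constraint on $v$ which forces $v$ to be a polynomial.
\end{enumerate}
Step 1 follows Simon's approach to Schauder estimates \cite{Si97}. The closest precedent for Step 2 is work of Pigati \cite{Pi26}. He expands Gaussian averages to second order in the normal variable, extends bounds from a net by interpolation, and bounds the squared width of a measure that is flat at infinity by a Gaussian discrepancy. Our kernels and Liouville theorem are different. They allow unbounded heights, variable ellipses and a curved background, the last of which is needed for Theorem \ref{thm3}.

Section \ref{prelim} collects facts on blow-ups and flatness. Section \ref{moments} carries out Step 2, and Section \ref{decay} carries out Step 1 and proves Theorem \ref{thm1}. Both work for general moduli of continuity, so they also give a Dini criterion for $C^1$ regularity (Corollary \ref{dini}). Section \ref{examples} proves Theorem \ref{thm2}, and Sections \ref{singular} and \ref{param} prove Theorem \ref{thm3}.

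\section{Preliminaries}\label{prelim}

Constants may depend on $\mu$, $\Lambda$ and the compact set under consideration. Closed sets converge in the local Hausdorff sense. We write $\br x=1+|x|$.

\subsection{Measure theoretic background}

A nonzero measure $\nu$ is \emph{$n$-uniform} if $\nu(B(x,r))=\omega_nr^n$ for all $x\in\spt(\nu)$ and $r>0$. It is \emph{flat} if it is $\mathcal H^n$ restricted to an $n$-plane. We use three known results.

\begin{theorem}\label{known}
Let $\nu$ be $n$-uniform in $\R^d$, with support $\Gamma\ni0$.
\begin{enumerate}
\item[(a)] {\rm(Preiss \cite{Pre87})} If $n\le2$, then $\nu$ is flat. For every $n$ there is $\ep_0(n,d)>0$ such that $\nu$ is flat if $\beta_\Gamma(0,R)\le\ep_0$ for all large $R$.
\item[(b)] {\rm(Kowalski, Preiss \cite{KP87})} If $d=n+1$, then $\Gamma$ is a plane or an isometric copy of $\cC$.
\item[(c)] {\rm(Nimer \cite{Ni17})} If $n\ge3$, the set of points at which $\nu$ has a nonflat tangent measure has Hausdorff dimension at most $n-3$.
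\end{enumerate}
\end{theorem}

The second assertion of (a) is the theorem that a uniform measure with a nearly flat tangent at infinity is flat. It applies in particular if $\Gamma$ lies in an $n$-plane.

\subsection{Blow-ups}

Fix $\sigma\in(0,1)$ and a nondecreasing function $\eta:(0,\infty)\to(0,\infty)$ such that $\eta(0+)=0$ and $r^{-\sigma}\eta(r)$ is nonincreasing. Through Section \ref{decay} we assume only that, in the ranges of \eqref{holder} and \eqref{doubling},
\begin{equation}\label{H}
\|\Lambda(X)-\Lambda(Y)\|\le C_K\eta(|X-Y|),\qquad
\left|\frac{\mu(B_\Lambda(X,tr))}{\mu(B_\Lambda(X,r))}-t^n\right|\le C_K\eta(r)^2.
\end{equation}
The hypotheses of Theorem \ref{thm1} give \eqref{H} with $\eta(r)=r^\gamma$ for any $0<\gamma\le\min\{\alpha/2,\beta\}$. Put
\[
T_{X,r}(Z)=\frac{\Lambda(X)^{-1}(Z-X)}r,\qquad \Sigma_{X,r}=T_{X,r}(\Sigma),\qquad \mu_{X,r}=\frac{\omega_n\,T_{X,r}[\mu]}{\mu(B_\Lambda(X,r))},
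\]
where $T[\mu]$ denotes push-forward. If $X,Y\in K$ and $x=T_{X,r}(Y)$, then
\begin{equation}\label{ellipse}
T_{X,r}(B_\Lambda(Y,tr))=\{y:|y-x|^2+H_x(y-x)<t^2\},
\end{equation}
where $H_x$ is a quadratic form with $\|H_x\|\le C\|\Lambda(X)-\Lambda(Y)\|\le C\eta(r)\br x$.

\begin{lemma}\label{ratio}
The second inequality in \eqref{H} implies that there is $r_K>0$ such that, for $X\in\Sigma\cap K$ and $r,tr\in(0,r_K]$,
\[
\left|\frac{\mu(B_\Lambda(X,tr))}{\mu(B_\Lambda(X,r))}-t^n\right|\le C\eta(r)^2\br t^{2n+3}.
\]
\end{lemma}

\begin{proof}
Let $m(r)=\mu(B_\Lambda(X,r))$ and $e(t)=|m(tr)/m(r)-t^n|$. For $t\le1/2$ we have $e(t)\le2^{-n}e(2t)+C\eta(r)^2$, and iteration settles the case $t\le1$. For $t\ge1$ and small $r_K$ we have $m(tr)\le(2t)^{n+1}m(r)$. The first case at radius $tr$ gives $|m(tr)-t^nm(r)|\le Ct^n\eta(tr)^2m(tr)$, and $\eta(tr)\le t\eta(r)$.
\end{proof}

The next lemma is known for round balls \cite{KT99} and for H\"older $\Lambda$ \cite{Te25}.

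\begin{lemma}\label{compact}
Let $X_k\in\Sigma\cap K$ and $r_k\to0$. Along a subsequence, $\mu_{X_k,r_k}$ converges weakly to an $n$-uniform measure $\nu$, and $\Sigma_{X_k,r_k}\to\spt(\nu)$.
\end{lemma}

\begin{proof}
By Lemma \ref{ratio}, $\mu_{X_k,r_k}(B(0,t))\to\omega_nt^n$ for all $t$. So a subsequence has a limit $\nu$ with $\nu(B(0,t))=\omega_nt^n$. Every point of $\spt(\nu)$ is a limit of points $x_k\in\Sigma_{X_k,r_k}$. Conversely, let $x$ be a subsequential limit of such points. By Lemma \ref{ratio}, along a further subsequence the masses of the ellipses \eqref{ellipse} centered at $x_k$ tend to $ct^n$ for some $c\ge0$. Since $H_{x_k}\to0$, we get $\nu(B(x,t))=ct^n$. Letting $t\to\infty$ shows that $c=\omega_n$.
\end{proof}

\subsection{Flatness notions}

We use the following elementary facts. If $B(Y,s)\subset B(X,r)$, then $\beta_\Sigma(Y,s)\le2(r/s)\beta_\Sigma(X,r)$. If $\Gamma_k\to\Gamma$ and $\Gamma_k\ni x_k\to x$, then
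\[
\beta_\Gamma(x,t)\le\liminf_k\beta_{\Gamma_k}(x_k,t)\le\limsup_k\beta_{\Gamma_k}(x_k,t)\le2\beta_\Gamma(x,2t).
\]
Finally, if $b\beta_\Sigma(X,r)$ is below a dimensional constant, then $\Sigma\cap B(X,r)$ contains the vertices of a uniformly nondegenerate $n$-simplex of size comparable to $r$. Hence two $n$-planes passing within $\ep r$ of every point of $\Sigma\cap B(X,r)$ make an angle at most $C\ep$. We call this the \emph{tilt estimate}.

By Lemma \ref{compact}, any limit $\Gamma$ of sets $(\Sigma-X_k)/r_k$, with $X_k\in\Sigma\cap K$ and $r_k\to0$, has the form $\Lambda(X)\spt(\nu)$ with $X\in K$ and $\nu$ uniform. Theorem \ref{known}(a) therefore gives $\delta_K>0$, depending only on $n$, $d$ and the eigenvalues of $\Lambda$ on $K$, such that
\begin{equation}\label{gap}
\beta_\Gamma(0,R)\le\delta_K\text{ for all large }R\quad\Longrightarrow\quad\Gamma\text{ is an $n$-plane.}
\end{equation}
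The argument for the next lemma comes from \cite{PTT09}.

\begin{lemma}\label{open}
There are $\ep_K,r_K>0$ such that if $X\in\Sigma\cap K$, $r\le r_K$ and $\beta_\Sigma(X,r)\le\ep_K$, then $b\beta_\Sigma(Y,s)\to0$ as $s\to0$, uniformly for $Y\in\Sigma\cap B(X,r/2)$.
\end{lemma}

\begin{proof}
Let $K'$ be the closed $1$-neighborhood of $K$ and let $\delta=\delta_{K'}$. By compactness and \eqref{gap}, for each $\ep>0$ there is $M(\ep)\ge2$ with this property: if $Y\in\Sigma\cap K'$, $s\le1/M(\ep)$ and $\beta_\Sigma(Y,t)\le\delta$ for $2s\le t\le M(\ep)s$, then $b\beta_\Sigma(Y,s)\le\ep$.

Take $M=M(\delta)$, $r_K=1/M$ and $\ep_K=\delta/(4M)$. For $Y\in\Sigma\cap B(X,r/2)$ we have $\beta_\Sigma(Y,t)\le\delta$ when $r/(2M)\le t\le r/2$. By induction over dyadic scales this holds for all $t\le r/2$. Now apply the property with arbitrary $\ep$.
\end{proof}

Thus $\cS$ is closed, $b\beta_\Sigma(\cdot,r)\to0$ locally uniformly on $\cR$, and $\beta_\Sigma(X,r)>\ep_K$ for $X\in\cS\cap K$ and $r\le r_K$. In the situation of Lemma \ref{compact}, it follows that
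\begin{equation}\label{persist}
\inf_{t>0}\beta_{\spt(\nu)}(x,t)>0\quad\text{for every subsequential limit $x$ of points of }T_{X_k,r_k}(\cS).
\end{equation}

\begin{lemma}\label{graph}
Let $E\subset\R^d$ be locally closed. Suppose that for each $X\in E$ the sets $(E-X)/r$ converge as $r\to0$ to an $m$-dimensional subspace $V_X$, and that
\[
\angle(V_X,V_Y)+\frac{\dist(Y-X,V_X)}{|X-Y|}\to0\quad\text{as }|X-Y|\to0,
\]
locally uniformly on $E$. Then $E$ is an $m$-dimensional $C^1$ submanifold with tangent spaces $V_X$.
\end{lemma}

\begin{proof}
Fix $X_0\in E$. For small $\rho$, the projection $\pi$ onto $V_{X_0}$ is bi-Lipschitz on the compact set $E\cap\overline{B(X_0,\rho)}$. Suppose that a point $x\in V_{X_0}$ very close to $\pi X_0$ is not in the image, and let $\pi X$ be a nearest point of the image. Then $X\in B(X_0,\rho)$ and $\pi V_X=V_{X_0}$, so some points of $E$ near $X$ project closer to $x$, a contradiction. Hence $E$ is locally a Lipschitz graph over an open set. The hypothesis says that this graph is continuously differentiable.
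\end{proof}

\section{Moment estimates and a Liouville theorem}\label{moments}

Write $y=(y',y'')\in\R^n\times\R^{d-n}$. Given $X_k\in\Sigma\cap K$, $r_k\to0$ and orthogonal maps $\cO_k$, set
\begin{equation}\label{Tk}
T_k=\cO_k\circ T_{X_k,r_k},\qquad\Sigma_k=T_k(\Sigma),\qquad\mu_k=\cO_k[\mu_{X_k,r_k}].
\end{equation}
The main result of this section identifies the deviations of $\Sigma_k$ from a smooth graph that are much larger than $\eta(r_k)$.

\begin{proposition}\label{main}
Suppose that $\ep_k\to0$ and $\eta(r_k)/\ep_k\to0$. Let $c\in(0,1]$ and $A\ge1$, and let $p_k:\R^n\to\R^{d-n}$ be polynomials of degree at most $A$ with coefficients $O(\ep_k^c)$. Assume that $v_k(y)=(y''-p_k(y'))/\ep_k$ satisfies:
\begin{enumerate}
\item[(i)] $|v_k(y)|\le A\br y^A$ on $\Sigma_k\cap B(0,\ep_k^{-c})$;
\item[(ii)] for some continuous $v:\R^n\to\R^{d-n}$ and every $R$, $\sup_{\Sigma_k\cap B(0,R)}|v_k(y)-v(y')|\to0$.
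\end{enumerate}
Then $v$ is a polynomial.
\end{proposition}

The \emph{spectrum} of a tempered distribution is the support of its Fourier transform. Let $\mathcal M$ be the set of real radial functions in $C_c^\infty(\R^n\setminus\{0\})$, and let $\chi(D)$ be the Fourier multiplier with symbol $\chi$.

\begin{lemma}[Liouville theorem]\label{liouville}
Let $v:\R^n\to\R^m$ be continuous and of polynomial growth. If for every $\chi\in\mathcal M$ the spectrum of $v\cdot\chi(D)v$ does not contain $0$, then $v$ is a polynomial.
\end{lemma}

For $v\in L^2$ this is immediate from Plancherel's theorem. We localize that argument.

\begin{proof}
Say $|v|\le C\br x^A$, and fix $M>A+n$. For $R\ge1$ let $\phi_R(x)=(1+|x/R|^2)^{-M}$ and $\|f\|_R^2=\int|f|^2\phi_R$. Then $|\nabla^j\phi_R|\le C_jR^{-j}\phi_R$ and $\phi_R(x+z)\le C\br z^{2M}\phi_R(x)$.

Suppose that $|f|\le C\br x^{2A}$ and that the spectrum of $f$ omits $0$. Choose an even Schwartz function $\zeta$ with $\hat\zeta=1$ near $0$ and $\zeta*f=0$. All moments of $\zeta$ of positive order vanish, so Taylor's formula gives $|\phi_R-\zeta*\phi_R|\le C_NR^{-N}\phi_R$ for every $N$. Hence
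\begin{equation}\label{rapid}
\int f\phi_R=\int f\,(\phi_R-\zeta*\phi_R)=O(R^{-N})\quad\text{for every }N.
\end{equation}

Given $\psi\in\mathcal M$, choose $\tilde\psi\in\mathcal M$ equal to $1$ near $\spt(\psi)$. Put $w=\tilde\psi(D)v$ and $u=\psi(D)v=\psi(D)w$. By hypothesis, \eqref{rapid} applies to $v\cdot\psi(D)u$. It also applies to $(v-w)\cdot\psi(D)u$, because the spectrum of $v-w$ is disjoint from the compact symmetric set $\spt(\psi)$. Subtracting,
\[
\int\psi(D)(\phi_Rw)\cdot u=\int\phi_R\,w\cdot\psi(D)u=O(R^{-N}).
\]
On the other hand,
\[
|\psi(D)(\phi_Rw)-\phi_Ru|(x)\le\frac CR\,\phi_R(x)\int|\check\psi(z)|\br z^{2M+1}|w(x-z)|\de z.
\]
Since $\|w(\cdot-z)\|_R\le C\br z^M\|w\|_R$, we get $\|u\|_R^2\le CR^{-1}\|w\|_R\|u\|_R+O(R^{-N})$ for every $N$. Therefore
\[
\|\psi(D)v\|_R\le CR^{-1}\|\tilde\psi(D)v\|_R+O(R^{-N})\quad\text{for every }N.
\]
Start from the bound $\|\psi(D)v\|_R=O(R^{A+n/2})$, valid for all $\psi\in\mathcal M$, and iterate. This gives $\|\psi(D)v\|_R\to0$ as $R\to\infty$. As $\phi_R$ increases to $1$, we have $\psi(D)v=0$. So the spectrum of $v$ is contained in $\{0\}$.
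\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $R_k=\ep_k^{-c/(2A)}$, let $\nu_k$ be the restriction of $\mu_k$ to $B(0,2R_k)$, and let $\pi_k$ be the push-forward of $\nu_k$ under $y\mapsto y'$. Since $r_k\le C\eta(r_k)=o(\ep_k)$, both $R_kr_k$ and $R_k\eta(r_k)$ tend to $0$. By (i),
\begin{equation}\label{height}
\sup\{|y''|:y\in\Sigma_k\cap B(0,2R_k)\}\to0.
\end{equation}
By Lemma \ref{compact} and Theorem \ref{known}(a), $\nu_k$ converges to Lebesgue measure on $\R^n\times\{0\}$, and $\Sigma_k\to\R^n\times\{0\}$. In particular $v$ has polynomial growth. Lemma \ref{ratio} gives $\nu_k(B(0,t))\le C\br t^{2n+3}$.

We write $f_k=O^*(\lambda_k)$ if $|f_k(x)|\le C\lambda_k\br x^C$ with $C$ independent of $k$ and $x$. We write $f_k=o^*(\lambda_k)$ if this holds with some $\lambda_k'=o(\lambda_k)$ in place of $\lambda_k$.

\medskip\noindent\textit{Step 1: Sampling.} Let $E_k=\{x':x\in\Sigma_k,\ |x|\le R_k\}$. We claim:
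\begin{equation}\label{sampling}
\parbox{0.84\textwidth}{if $f_k=O^*(1)$ on $\R^n$, the spectra of the $f_k$ lie in a fixed ball, and $f_k=O^*(\ep_k^b)$ on $E_k$, then $f_k$ and $\nabla f_k$ are $O^*(\ep_k^b)$ on $\R^n$.}
\end{equation}

First, $\sup_{|a|\le R_k/4}\dist(a,E_k)\to0$. Otherwise, along a subsequence there are $|a_k|\le R_k/4$ with $\dist(a_k,E_k)$ bounded below. Let the distance be attained at the projection of $x_k\in\Sigma_k$. Since $0\in E_k$, we have $|x_k|\le R_k/2+1$. By Lemma \ref{compact}, the continuity of $\Lambda$ and \eqref{height}, the sets $\Sigma_k-x_k$ subconverge to the support of a uniform measure contained in $\R^n\times\{0\}$. This support is the whole plane. So $E_k$ has points closer to $a_k$ than $x_k'$, a contradiction.

The bound $f_k=O^*(\ep_k^b)$ is automatic on $\{|a|\ge R_k/4\}$, as $R_k$ is a negative power of $\ep_k$. It therefore holds, say with weight $\br\cdot^B$, on an $o(1)$-dense subset of $\R^n$. Enlarge $B$ so that $M_k=\sup|f_k|\br\cdot^{-B}$ is finite. Since $f_k=\zeta*f_k$ for a fixed Schwartz function $\zeta$, we have $|\nabla f_k|\le CM_k\br\cdot^B$. Thus $M_k\le C\ep_k^b+o(1)M_k$, which proves \eqref{sampling}.

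\medskip\noindent\textit{Step 2: The kernels.} Let $\chi\in\mathcal M$. Its inverse Fourier transform is radial, real analytic and Schwartz. So it equals $\kappa'(|z|^2)$ for a smooth function $\kappa$ on $[0,\infty)$ that decays rapidly with all its derivatives. Put $L_j(z)=\kappa^{(j)}(|z|^2)$ for $z\in\R^n$. From $\nabla L_j=2zL_{j+1}$ we get
\[
\xi\hat L_j(\xi)=2\nabla\hat L_{j+1}(\xi),\qquad\hat L_1=\chi.
\]
Consequently every $\hat L_j$ has compact support, $\hat L_0$ and $\hat L_1$ vanish near $0$, and for $j\ge2$ the function $\hat L_j$ is a polynomial of degree at most $2j-4$ near $0$. Let $\mathcal A$ be the class of Schwartz functions whose spectrum is a compact subset of $\R^n\setminus\{0\}$. Then for multi-indices $\iota$,
\begin{equation}\label{classA}
z^\iota L_j(z)\in\mathcal A\quad\text{whenever }|\iota|\ge2j-2.
\end{equation}

Let $x\in\Sigma_k$ with $|x|\le R_k$, and let $H_x$ be the form in \eqref{ellipse}, transported by $\cO_k$. Then $\|H_x\|=o^*(\ep_k)$, and $\|H_x\|\le1/2$ for large $k$. If $m(t)$ is the $\nu_k$-mass of the corresponding ellipse, then
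\begin{equation}\label{test}
\int\kappa\big(|y-x|^2+H_x(y-x)\big)\de\nu_k(y)=-\int_0^\infty2t\kappa'(t^2)m(t)\de t=o^*(\ep_k^2).
\end{equation}
Indeed, the middle integral vanishes if $m(t)$ is replaced by $t^nm(1)$, because $\int L_0=0$. The replacement costs $O^*(\eta(r_k)^2)$ on $t\le R_k/2$ by Lemma \ref{ratio}. It costs $O^*(\ep_k^3)$ on $t>R_k/2$ by the rapid decay of $\kappa'$.

\medskip\noindent\textit{Step 3: Expansion.} Put $z=y'-x'$, $P=p_k(y')-p_k(x')$ and $V=v_k(y)-v_k(x)$, so that $y-x=(z,P+\ep_kV)$. Here $P$ is a polynomial in $(x',z)$ that vanishes at $z=0$ and has coefficients $O(\ep_k^c)$. The argument of $\kappa$ in \eqref{test} is $|z|^2+S\ge|z|^2/2$, where
\begin{align*}
S&=|P|^2+2\ep_kP\cdot V+H_x(z,P)+\ep_k^2|V|^2+\mathcal E,\\
S^j&=|P|^{2j}+j|P|^{2j-2}\big(2\ep_kP\cdot V+H_x(z,P)\big)+\mathcal E\qquad(j\ge2),
\end{align*}
and $\mathcal E$ stands for terms bounded by $o(\ep_k^2)\br x^C\br z^C$. We have used $\br y\le C\br x\br z$, which follows from \eqref{height}.

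Fix an integer $N\ge3/c$ and expand $\kappa(|z|^2+S)$ in $S$ to order $N$. Since $|S|\le C\ep_k^c\br x^C\br z^C$ and the derivatives of $\kappa$ decay rapidly, the remainder has integral $O^*(\ep_k^3)$. So \eqref{test} becomes
\begin{equation}\label{expansion}
F_k(x')+J_k(x)+\ep_k^2Q_k(x)=o^*(\ep_k^2),\qquad x\in\Sigma_k,\ |x|\le R_k,
\end{equation}
where
\begin{align*}
F_k(x')&=L_0*\pi_k(x')+\sum_{j=1}^N\int\frac{L_j(z)}{j!}\Big(|P|^{2j}+2j\ep_k|P|^{2j-2}P\cdot v_k(y)\Big)\de\nu_k(y),\\
J_k(x)&=\sum_{j=1}^N\int\frac{L_j(z)}{(j-1)!}|P|^{2j-2}\Big(H_x(z,P)-2\ep_kP\cdot v_k(x)\Big)\de\nu_k(y),\\
Q_k(x)&=\int L_1(z)|v_k(y)-v_k(x)|^2\de\nu_k(y)=O^*(1).
\end{align*}
Expand the polynomials in powers of $z$ and use \eqref{classA}. We obtain a finite set $\mathcal A_0\subset\mathcal A$, independent of $k$, such that $F_k$ is a sum of polynomials in $x'$ times convolutions of elements of $\mathcal A_0$ with finite measures. Hence $F_k$ is defined and $O^*(1)$ on all of $\R^n$, and its spectrum lies in a fixed compact subset of $\R^n\setminus\{0\}$. Moreover,
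\begin{equation}\label{FJ}
\begin{split}
|F_k-L_0*\pi_k|&\le O^*(\ep_k)+O^*(\ep_k^c)\sum_{W\in\mathcal A_0}|W*\pi_k|,\\
|J_k(x)|&\le o^*(\ep_k)\sum_{W\in\mathcal A_0}|W*\pi_k(x')|.
\end{split}
\end{equation}

\medskip\noindent\textit{Step 4: The term $J_k$ is negligible.} Suppose that $W*\pi_k=O^*(\ep_k^b)$ for every $W\in\mathcal A$, as is the case for $b=0$. Let $b'=\min\{1,b+c\}$. By \eqref{expansion} and \eqref{FJ}, $L_0*\pi_k=O^*(\ep_k^{b'})$ on $E_k$, and by \eqref{sampling} on $\R^n$. This holds for every $\chi\in\mathcal M$.

Given $W\in\mathcal A$, take $\chi(\xi)=|\xi|^2/4$ near the spectrum of $W$. Then $\hat L_0=1$ there, so $W*\pi_k=W*L_0*\pi_k=O^*(\ep_k^{b'})$. After finitely many repetitions we reach $b=1$. By \eqref{FJ}, $J_k=o^*(\ep_k^2)$.

\medskip\noindent\textit{Step 5: The limit.} By \eqref{expansion} and \eqref{sampling}, the functions $F_k/\ep_k^2$ and their gradients are $O^*(1)$ on $\R^n$. A subsequence converges, locally uniformly and as tempered distributions, to a function $F$ whose spectrum omits $0$. Given $a\in\R^n$, evaluate \eqref{expansion} at points $x_k\in\Sigma_k$ tending to $(a,0)$. By (i), (ii), the convergence of $\nu_k$ and $\int L_1=0$,
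\[
-F(a)=\int_{\R^n}L_1(y'-a)|v(y')-v(a)|^2\de y'=\big(\chi(D)|v|^2-2v\cdot\chi(D)v\big)(a).
\]
So the spectrum of $v\cdot\chi(D)v$ omits $0$, and Lemma \ref{liouville} applies.
\end{proof}

\section{Decay of $\beta$-numbers and proof of Theorem \ref{thm1}}\label{decay}

\begin{proposition}\label{betadecay}
Assume \eqref{H}. Let $U$ be an open set of diameter at most $1$, and let $d_U(X)=\dist(X,\R^d\setminus U)$. Suppose that
\begin{equation}\label{vanishing}
\lim_{t\to0}\ \sup_{X\in\Sigma\cap U}b\beta_\Sigma(X,t\,d_U(X))=0.
\end{equation}
Then $\beta_\Sigma(X,r)\le C\eta(r/d_U(X))$ for all $X\in\Sigma\cap U$ and $r>0$.
\end{proposition}

\begin{proof}
The numbers
\[
N_k=\sup_{X\in\Sigma\cap U,\ r>0}\frac{\beta_\Sigma(X,r)}{\eta(r/d_U(X))+1/k}\le k
\]
are nondecreasing, and it suffices to show that they are bounded. Suppose $N_k\to\infty$. Choose $X_k,r_k$ at which the quotient is at least $N_k/2$, and put $\ep_k=\beta_\Sigma(X_k,r_k)$ and $t_k=r_k/d_U(X_k)$. Then $\eta(t_k)\le2\ep_k/N_k$. Hence $t_k\to0$, $\ep_k\to0$ by \eqref{vanishing}, and $\eta(r_k)$ and $t_k$ are $o(\ep_k)$.

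It follows that for $Y\in\Sigma\cap B(X_k,Cr_k/\ep_k)$ and $0<t\le C/\ep_k$, we have $d_U(Y)\ge d_U(X_k)/2$ and $b\beta_\Sigma(Y,tr_k)=o(1)$. Also
\begin{equation}\label{worst}
\beta_\Sigma(Y,tr_k)\le N_k\big(\eta(2tt_k)+1/k\big)\le4\ep_k\max\{1,t\}^\sigma.
\end{equation}
Let $P(Y,r)$ be a plane attaining $\beta_\Sigma(Y,r)$, and let $P_k=P(X_k,r_k)$. Summing the tilt estimate over dyadic scales gives
\begin{align*}
\angle(P(X_k,tr_k),P_k)&\le C\ep_kt^\sigma&&\text{for }1\le t\le C/\ep_k,\\
\angle(P(Y,tr_k),P_k)&\le C_R\,\ep_k(1+|\log t|)&&\text{for }t\le R,\ |Y-X_k|\le Rr_k.
\end{align*}
Choose $\cO_k$ in \eqref{Tk} so that $T_k(P_k)=\R^n\times\{0\}$, and put $v_k(y)=y''/\ep_k$. These bounds and \eqref{worst} yield
\begin{align*}
|v_k(y)|&\le C\br y^{1+\sigma}&&\text{on }\Sigma_k\cap B(0,1/\ep_k),\\
|v_k(x)-v_k(y)|&\le C_R|x-y|^{1/2}&&\text{on }\Sigma_k\cap B(0,R).
\end{align*}
Since $\Sigma_k\to\R^n\times\{0\}$, the Arzel\`a--Ascoli theorem gives a subsequence and a function $v$ satisfying the hypotheses of Proposition \ref{main} with $p_k=0$. So $v$ is a polynomial. It vanishes at $0$ and has subquadratic growth, so it is linear. But then for every $R$, the set $\Sigma_k\cap B(0,R)$ lies within $o(\ep_k)$ of the plane $y''=\ep_kv(y')$. This gives $\beta_\Sigma(X_k,r_k)=o(\ep_k)$, a contradiction.
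\end{proof}

\begin{corollary}\label{dini}
If in addition $\eta_*(t)=\int_0^t\eta(s)\de s/s<\infty$, then $\Sigma\cap U$ is a $C^1$ submanifold, and for distinct $X,Y\in\Sigma\cap U$,
\begin{equation}\label{tangent}
\angle(T_X\Sigma,T_Y\Sigma)+\frac{\dist(Y-X,T_X\Sigma)}{|X-Y|}\le C\eta_*\Big(\frac{|X-Y|}{d_U(X)}\Big).
\end{equation}
\end{corollary}

\begin{proof}
By the tilt estimate, the planes $P(X,r)-X$ converge as $r\to0$ to a subspace $V_X$, with error at most $C\eta_*(r/d_U(X))$. Comparing $P(X,2|X-Y|)$ with $P(Y,|X-Y|)$ gives \eqref{tangent} for these subspaces when $|X-Y|/d_U(X)$ is small. Otherwise \eqref{tangent} is trivial. By \eqref{vanishing}, $(\Sigma-X)/r\to V_X$, so Lemma \ref{graph} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\eta(r)=r^\gamma$. By Lemma \ref{open}, $\cS$ is closed and every point of $\cR$ lies in a ball $U$ satisfying \eqref{vanishing}. Corollary \ref{dini} shows that $\cR$ is $C^{1,\gamma}$. If $n\le2$, or if $\limsup_{r\to0}\beta_\Sigma(X,r)<\delta_K$, then every blow-up at $X$ is a plane by Theorem \ref{known}(a) or \eqref{gap}. So $X\in\cR$.

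The dimension bound follows as in \cite{Ni18,Te25}. Suppose $\mathcal H^s(\cS)>0$ for some $s>n-3\ge0$. By the density theorem for Hausdorff content, there are $X\in\cS$ and $r_k\to0$ with $\mathcal H^s_\infty(T_{X,r_k}(\cS)\cap\overline{B(0,1)})\ge c>0$. Hausdorff content is upper semicontinuous under convergence of compact sets. So by \eqref{persist}, a limit of $\mu_{X,r_k}$ has nonflat tangents on a set of positive $\mathcal H^s$ measure, contrary to Theorem \ref{known}(c).
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{examples}

\begin{proof}[Proof of (a)]
Near $X\in\Sigma\cap K$, write $\Sigma$ as the graph of a function $u$ over its tangent plane, with $|\nabla u(y)|\le C|y|^{\alpha/2}$. For small $r$, the projection of $\Sigma\cap B(X,r)$ lies between the discs of radii $r(1-Cr^\alpha)$ and $r$. The area element is $1+O(|\nabla u|^2)=1+O(r^\alpha)$.
\end{proof}

Part (b) rests on an exact example: for small $\ep$, the curve $t\mapsto(t,\ep/(t+i))$ in $\R\times\mathbb C$ carries a measure that is $1$-uniform for a field of ellipses within $O(\ep)$ of round balls. We glue together small copies of it.

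\begin{proof}[Proof of (b)]
First let $n=1$ and $\R^3=\R\times\mathbb C$. For $j\ge j_0$ put
\[
t_j=2^{-j},\quad\ell_j=t_j/100,\quad\rho_j=\ell_j^3,\quad\ep_j=\rho_j^\beta,\quad w_j(t)=\frac{\rho_j}{t-t_j+i\rho_j}.
\]
Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. The functions $\zeta_j(t)=\zeta((t-t_j)/\ell_j)$ have disjoint supports. Define
\[
u=\sum_j\ep_j\rho_j\zeta_jw_j,\qquad b=-\frac i2\sum_j\ep_j\zeta_jw_j.
\]
Since $|(\zeta_jw_j)^{(k)}|\le C_k\rho_j^{-k}$, both $u'$ and $b$ are $\beta$-H\"older. They are bounded by $1/10$ if $j_0$ is large. Near $t_j$ we have $u'=-\ep_jw_j^2$, so $|u'(t_j+\rho_j)-u'(t_j)|\ge\rho_j^\beta$. Hence the graph of $u$ is not $C^{1,\gamma}$ near the origin for any $\gamma>\beta$.

Let $\mu$ be the push-forward of Lebesgue measure under $G(t)=(t,u(t))$. Put
\[
m(s,t)=\frac{u(t)-u(s)}{t-s},\qquad E(s,t)=2\,\mathrm{Re}\big(\overline{b(s)}\,m(s,t)\big)+|m(s,t)|^2,
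\]
with $m(s,s)=u'(s)$. Note that $|E|\le3/100$. At every point of $\R^3$ with first coordinate $s$, define $\Lambda$ by
\[
|\Lambda^{-1}(h,z)|^2=\frac{h^2+2h\,\mathrm{Re}(\overline{b(s)}\,z)+|z|^2}{1+E(s,s)},\qquad(h,z)\in\R\times\mathbb C.
\]
This field is uniformly positive definite and $\beta$-H\"older. Moreover,
\begin{equation}\label{norm}
|\Lambda(G(s))^{-1}(G(s+h)-G(s))|^2=h^2\,\frac{1+E(s,s+h)}{1+E(s,s)}.
\end{equation}
We claim that, uniformly in $s$ and $|h|\le2$,
\begin{equation}\label{Eexp}
E(s,s+h)=E(s,s)+\lambda_sh+O(h^2),\qquad|\lambda_s|\le C.
\end{equation}

Suppose first that $|s-t_j|\le\ell_j$ for some $j$. If $|t-t_j|\le2\ell_j$, then $m(s,t)=-\ep_jw_j(s)w_j(t)$. Since $\mathrm{Im}\,w_j=-|w_j|^2$,
\[
E(s,t)=\ep_j^2|w_j(s)|^2\big(\mathrm{Im}\,w_j(t)+|w_j(t)|^2\big)=0.
\]
If $|t-t_j|>2\ell_j$, then $|s|+|t|\le C|t-s|$. As $|u(\tau)|\le|\tau|^3$ for all $\tau$, we get $|E(s,t)|\le|m(s,t)|\le C|t-s|^2$. So \eqref{Eexp} holds with $\lambda_s=0$.

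Suppose next that $|s-t_j|>\ell_j$ for all $j$. Define $\tilde u$ like $u$, with $\zeta_j(t)$ replaced by $\zeta_j(t)-\zeta(6(t-t_j)/\ell_j)$. The $k$-th derivative of its $j$-th term is $O(\rho_j^2\ell_j^{-1-k})=O(\ell_j^{5-k})$, so $\tilde u$ has bounded $C^3$ norm. The difference $u-\tilde u$ is supported in the intervals $|t-t_j|\le\ell_j/2$, and there $|u-\tilde u|\le\rho_j\le8|t-s|^3$. Thus $m(s,s+h)=\tilde u'(s)+\tilde u''(s)h/2+O(h^2)$, and \eqref{Eexp} follows.

By \eqref{norm} and \eqref{Eexp}, the set of $h$ with $G(s+h)\in B_\Lambda(G(s),r)$ lies between two intervals with endpoints $\pm r+c_sr^2+O(r^3)$, with the same $c_s$ for both signs. Hence $\mu(B_\Lambda(G(s),r))=2r+O(r^3)$.

For general $n$ and $d\ge n+2$, multiply $\mu$ by Lebesgue measure on $\R^{n-1}$, embed in $\R^d$, and extend $\Lambda$ by the identity. By Fubini's theorem, the ellipses centered on the support have mass $\omega_nr^n+O(r^{n+2})$.
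\end{proof}

\section{Proof of Theorem \ref{thm3}: the singular set}\label{singular}

From now on the hypotheses of Theorem \ref{thm3} hold. Fix $0<a<a_0=\min\{\alpha,\beta\}$. Write $x=(w,z)\in\R^4\times\R^{n-3}$ and $q(x)=x_4^2-x_1^2-x_2^2-x_3^2$. We call $\cV=\{w=0\}$ the \emph{axis} of $\cC=\{q=0\}$. For polynomials, $\|f\|=\sup_{B(0,1)}|f|$.

\begin{proposition}[Rate of convergence to the tangent cone]\label{rate}
For each $X\in\cS\cap K$ there is an orthogonal map $\cO_X$ such that the form $q_X=q\circ\cO_X\circ\Lambda(X)^{-1}$ satisfies
\begin{equation}\label{qX}
|q_X(Y-X)|\le C_K|Y-X|^{2+a},\qquad Y\in\Sigma.
\end{equation}
Moreover, $\cO_X\Sigma_{X,s}\to\cC$ as $s\to0$, uniformly for $X\in\cS\cap K$.
\end{proposition}

\subsection{Technical results}

\begin{lemma}\label{nogaps}
Suppose $X_k\in\Sigma\cap K$, $r_k\to0$ and $\Sigma_{X_k,r_k}\to\Gamma$. Then $T_{X_k,r_k}(\cS)$ converges to the axis of $\Gamma$, understood to be empty if $\Gamma$ is a plane.
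\end{lemma}

\begin{proof}
Limits of singular points lie on the axis by \eqref{persist}. Conversely, let $y_0$ lie on the axis. Suppose that along a subsequence, the closure of a ball $B$ centered at $y_0$ misses $T_{X_k,r_k}(\cS)$. Let $\Sigma_k=\Sigma_{X_k,r_k}$ and $\tau=\beta_\cC(0,1)/2$. For $y\in\Sigma_k$ put
\[
\varrho_k(y)=\sup\{t\le1:\beta_{\Sigma_k}(y,s)\le\tau\text{ for all }s\le t\},\qquad m_k=\inf_{y\in\Sigma_k\cap B}\frac{\varrho_k(y)}{\dist(y,\partial B)}.
\]
Lemma \ref{open} gives $m_k>0$. Testing with points that tend to $y_0$ gives $m_k\to0$.

Choose $y_k$ at which the quotient is at most $2m_k$, and put $s_k=\varrho_k(y_k)$. Then $\varrho_k\ge s_k/4$ on $\Sigma_k\cap B(y_k,s_k/(4m_k))$. A subsequence of $(\Sigma_k-y_k)/s_k$ converges to a plane or an isometric copy of $\cC$. The limit has $\beta$-number at most $\tau$ at every point at scale $1/5$, so it is a plane. Then for large $k$ we have $\beta_{\Sigma_k}(y_k,s)\le\tau$ for all $s\in[s_k/2,2s_k]$. This contradicts the definition of $s_k$.
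\end{proof}

We record two consequences.
\begin{enumerate}
\item[(A)] Uniformly for $X\in\cS\cap K$, as $s\to0$ the set $E_s=\Sigma_{X,s}\cap B(0,1)$ is $o(1)$-close in Hausdorff distance to an orthogonal image of $\cC\cap B(0,1)$.
\item[(B)] If $B$ is a ball of diameter at most $1$, then $U=B\setminus\cS$ satisfies \eqref{vanishing}.
\end{enumerate}
The next lemma is a higher order version of the quadratic equations used in \cite{KP87,DKT01,Le13}.

\begin{lemma}\label{equation}
There is $N$ such that for $X\in\Sigma\cap K$ and small $s$, there is a polynomial $f_s$ of degree at most $N$ with $\|f_s\|=1$ and $|f_s|\le Cs^a$ on $\Sigma_{X,s}\cap B(0,1)$. Its terms of degree at least $3$ tend to $0$ with $s$, uniformly in $X$.
\end{lemma}

\begin{proof}
Choose $\kappa\in C_c^\infty((0,1))$ with $\int_{\R^n}\kappa(|z|^2)\de z=0$ and $\int_{\R^n}\kappa'(|z|^2)\de z=1$. This is possible because for $n\ge3$ these integrals are nonzero multiples of $\int\kappa(t)t^{n/2-1}\de t$ and $\int\kappa(t)t^{n/2-2}\de t$. Let
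\[
\Psi(x)=\int\kappa(|y-x|^2)\de\mu_{X,r}(y).
\]
Each derivative of $\Psi$ is uniformly bounded on $B(0,1)$. For $x\in\Sigma_{X,r}\cap B(0,1)$, adding $H_x(y-x)$ to the argument of $\kappa$ changes the integral by $O(r^\beta)$. The new integral is $O(r^\alpha)$, by Lemma \ref{ratio} with $\eta(r)=r^{\alpha/2}$ and integration by parts as in \eqref{test}. Thus $|\Psi(x)|\le Cr^{a_0}$. Lemma \ref{ratio} also gives, as $r\to0$,
\[
\Delta\Psi(0)\to\int_{\R^n}\big(2(n+1)\kappa'(|z|^2)+4|z|^2\kappa''(|z|^2)\big)\de z=2.
\]
Write $s=r^{1+\tau}$, and let $f$ be the Taylor polynomial of degree $N$ at $0$ of $r^{-2\tau}\Psi(r^\tau x)$. Its terms of degree at least $3$ are $O(r^\tau)$, and $\|f\|\ge c$ because $\Delta f(0)\to2$. On $\Sigma_{X,s}\cap B(0,1)$ we have $|f|\le C(r^{a_0-2\tau}+r^{\tau(N-1)})$. This is at most $Cs^a$ if we take $\tau$ small and then $N$ large. Let $f_s=f/\|f\|$.
\end{proof}

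\begin{lemma}\label{division}
For every $N\ge2$ there are $C,\tau>0$ with the following property. Let $E\subset B(0,1)$ satisfy $D[E;\cC\cap B(0,1)]\le\tau$, and let $p$ have degree at most $2$ and satisfy $\|p-q\|\le\tau$. Then every polynomial $f$ of degree at most $N$ can be written as $f=Sp+R$, with $\deg S\le N-2$, $\deg R\le N$ and
\[
\|S-1\|\le C\|f-p\|,\qquad\|R\|\le C\Big(\sup_E|f|+\|f\|\sup_E|p|\Big).
\]
\end{lemma}

\begin{proof}
The coefficient of $x_4^2$ in $p$ is close to $1$. Divide $f$ by $p$ as polynomials in $x_4$, so that $R$ has degree at most $1$ in $x_4$. The map $f\mapsto S$ is linear and uniformly bounded, and it sends $p$ to $1$. This gives the first estimate.

A polynomial of degree at most $1$ in $x_4$ that vanishes on $\cC\cap B(0,1)$ is zero, since an open set of lines parallel to $e_4$ meet $\cC\cap B(0,1)$ twice. By equivalence of norms,
\[
\|R\|\le C\sup_{\cC\cap B(0,1)}|R|\le C\sup_E|f-Sp|+C\tau\|R\|.
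\]
Take $\tau$ small.
\end{proof}

In particular, a polynomial of degree at most $2$ that vanishes on $\cC\cap B(0,1)$ is a multiple of $q$.

\subsection{Proofs of Proposition \ref{rate} and Theorem \ref{thm3}(a)}

\begin{proof}[Proof of Proposition \ref{rate}]
All estimates are uniform in $X\in\cS\cap K$. Let
\[
e(s)=\min\Big\{\sup_{E_s}|p|:\deg p\le2,\ \|p\|=1\Big\},
\]
and let $p_s$ attain the minimum. By (A), $e(s)\to0$. After an orthogonal change of variables depending on $s$, the set $E_s$ is $o(1)$-close to $\cC\cap B(0,1)$. By the last observation and compactness, $p_s$ and $f_s$ are then $o(1)$-close to $q$, up to signs which we may change.

Lemma \ref{division} gives $f_s=Sp_s+R$ with $\|S-1\|\le1/2$ and $\|R\|\le C(e(s)+s^a)$. Let $p'$ be the sum of $p_s$ and the second order Taylor polynomial of $R/S$ at $0$. Since $p_s+R/S=f_s/S$, for $\theta\in(0,1)$ we have
\[
|p'|\le Cs^a+C\theta^3e(s)\quad\text{on }E_s\cap B(0,\theta).
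\]
The quadratic part of $p'$ is close to $q$, so $\|\theta^{-2}p'(\theta\,\cdot)\|\ge c$. Hence
\[
e(\theta s)\le C\theta e(s)+C\theta^{-2}s^a.
\]
As $a<1$, we can fix $\theta$ with $C\theta\le\theta^a/2$. Iteration then gives $e(s)\le Cs^a$.

For large $j$, let $P_j$ be a multiple of $p_{2^{-j}}(2^j\,\cdot)$ whose quadratic part has norm $1$. On $B(0,2^{-j})$ we have $|P_j|\le C4^{-j}$, and on $\Sigma_{X,1}\cap B(0,2^{-j})$ we have $|P_j|\le C2^{-j(2+a)}$. Lemma \ref{division} with $N=2$, applied at scale $2^{-j-1}$, gives a constant $\lambda_j$ such that
\[
|P_j-\lambda_jP_{j+1}|\le C2^{-j(2+a)}\quad\text{on }B(0,2^{-j}).
\]
Comparing quadratic parts shows that $|\lambda_j|=1+O(2^{-ja})$. After choosing the signs of the $P_j$, we may replace $\lambda_j$ by $1$. The coefficients of degree $i$ of $P_j-P_{j+1}$ are then $O(2^{-j(2+a-i)})$. So $P_j$ converges to a polynomial $P$ whose quadratic part has norm $1$, and $|P(x)|\le C|x|^{2+a}$ on $\Sigma_{X,1}$.

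The lowest order nonzero homogeneous part of $P$ vanishes on any blow-up at $X$, and by (A) such a blow-up is an orthogonal image of $\cC$. Hence $P=\pm q\circ\cO_X$ for some $\cO_X$, which proves \eqref{qX}. Finally, by (A) and \eqref{qX}, any limit of sets $\cO_X\Sigma_{X,s}$ with $s\to0$ is an orthogonal image of $\cC$ on which $q$ vanishes. So it equals $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
Let $X,Y\in\cS\cap K$, with $s=|X-Y|$ small. Both $q_X(\cdot-X)$ and $q_Y(\cdot-Y)$ are $O(s^{2+a})$ on $\Sigma\cap B_\Lambda(X,s)$. Lemma \ref{division} with $N=2$, in the coordinates $\cO_XT_{X,s}$, gives a constant $\lambda$ such that
\[
|q_Y(\cdot-Y)-\lambda q_X(\cdot-X)|\le Cs^{2+a}\quad\text{on }B(X,2s).
\]
Thus $\|q_Y-\lambda q_X\|\le Cs^a$. Since $\Delta(q_X\circ\Lambda(X))=-4$ and $\Delta(q_Y\circ\Lambda(X))=-4+O(s^\beta)$, we get $\lambda=1+O(s^a)$. Taking also the gradient at $Y$, we obtain
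\begin{equation}\label{compat}
\|q_X-q_Y\|\le C|X-Y|^a,\qquad|\nabla q_X(Y-X)|\le C|X-Y|^{1+a}.
\end{equation}
The kernel $V_X$ of $q_X$ has dimension $n-3$, and the other four eigenvalues of $q_X$ are bounded away from $0$. So \eqref{compat} gives
\[
\angle(V_X,V_Y)\le C|X-Y|^a,\qquad\dist(Y-X,V_X)\le C|X-Y|^{1+a}.
\]
By Proposition \ref{rate} and Lemma \ref{nogaps}, $(\cS-X)/r\to V_X$. Lemma \ref{graph} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm3}: the parametrization}\label{param}

Let $\gamma$ be as in Theorem \ref{thm3}(b). Fix $a\in(\gamma,a_0)$ and take $\eta(r)=r^\gamma$. The hypotheses are invariant under affine maps, so we may assume that $X_0=0$ and $q_{X_0}=q$. We work in a small neighborhood of $0$.

\subsection{Step 1: Straightening the tangent cones}

By part (a), $\cS$ is parametrized by $\psi(z)=(\varphi(z),z)$, where $\varphi\in C^{1,a}$, $\varphi(0)=0$ and $D\varphi(0)=0$. The form $q$ is nondegenerate on $\R^4$. So by \eqref{compat} and the implicit function theorem, there are $4\times4$ matrices $A(z)$ of class $C^{0,a}$ with $A(0)=\mathrm{Id}$ and $q_{\psi(z)}(A(z)w,0)=q(w,0)$. Whitney's extension theorem \cite[Chapter VI]{St70} gives a $C^{1,a}$ map $\Theta$, smooth off $\cV$, such that
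\[
\Theta(0,z)=\psi(z),\qquad D\Theta(0,z)(w,0)=(A(z)w,0),\qquad|D^j\Theta(w,z)|\le C_j|w|^{1+a-j}\quad(j\ge2).
\]
Since $D\Theta(0)=\mathrm{Id}$, it is a local diffeomorphism. Let $\Sigma'=\Theta^{-1}(\Sigma)$. We have $\Theta(w,z)-\psi(z)=(A(z)w,0)+O(|w|^{1+a})$, so \eqref{qX} gives $|q(x)|\le C|w|^{2+a}$ on $\Sigma'$. With $\xi=(x_1,x_2,x_3,z)\in\R^n$ and $\varrho(\xi)=|(x_1,x_2,x_3)|$, this reads
\begin{equation}\label{close}
\big||x_4|-\varrho(\xi)\big|\le C\varrho(\xi)^{1+a},\qquad x\in\Sigma'.
\end{equation}

\subsection{Step 2: The two sheets}

By (B) and Corollary \ref{dini}, $\Sigma'\setminus\cV$ is a $C^1$ hypersurface, and
\begin{equation}\label{sheet}
\dist(y-x,T_x\Sigma')\le C|y-x|^{1+\gamma}|w|^{-\gamma},\qquad x=(w,z),\ y\in\Sigma'\setminus\cV.
\end{equation}
By Proposition \ref{rate} and \eqref{close}, $(\Sigma'-(0,z))/s\to\cC$ as $s\to0$, uniformly in $z$. Rescale \eqref{sheet} by $s=|w|$ and pass to the limit. This shows that the angle between $T_x\Sigma'$ and $\nabla q(x)^\perp$ tends to $0$ uniformly as $w\to0$. In particular, $e_4$ is uniformly transversal to $\Sigma'\setminus\cV$.

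Two points of $\Sigma'$ with the same $\xi$ and the same sign of $x_4$ are within $C|w|^{1+a}$ of each other by \eqref{close}. By \eqref{sheet} and transversality they coincide. So for small $\rho$, the map $x\mapsto\xi$ is an injective local diffeomorphism from $\{x\in\Sigma':|\xi|<2\rho,\ \pm x_4>0\}$ into the connected set $\{|\xi|<2\rho,\ \varrho(\xi)>0\}$. Its image is nonempty and open, and it is relatively closed by \eqref{close}. So the map is onto.

Thus $\Sigma'$ is the union of two graphs
\[
x_4=\pm\varrho(\xi)+\phi_\pm(\xi),\qquad|\xi|<2\rho,
\]
where $\phi_\pm\in C^1$, $|\phi_\pm|\le C\varrho^{1+a}$, and $\nabla\phi_\pm=0$ on $\{\varrho=0\}$.

\subsection{Step 3: The functions $\phi_\pm$ are $C^{1,\gamma}$}

Fix a sign, and let $\phi\in C^1_c(\R^n)$ agree with $\phi_\pm$ on $B(0,\rho)$. Put
\[
\beta_\phi(\xi,r)=r^{-1}\min_\ell\sup_{B(\xi,r)}|\phi-\ell|,
\]
where $\ell$ ranges over affine functions with $\ell(\xi)=\phi(\xi)$. This quantity is bounded and tends to $0$ uniformly as $r\to0$. By Campanato's criterion, it suffices to prove that $\beta_\phi(\xi,r)\le C(r/(\rho-|\xi|))^\gamma$ for $|\xi|<\rho$.

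Suppose not. The selection made in the proof of Proposition \ref{betadecay} gives $\xi_k$, $r_k$ and $\ep_k=\beta_\phi(\xi_k,r_k)\to0$ such that $(r_k/(\rho-|\xi_k|))^\gamma=o(\ep_k)$ and
\[
\beta_\phi(\xi,tr_k)\le4\ep_k\max\{1,t\}^\gamma\quad\text{for }|\xi-\xi_k|\le r_k/\ep_k,\ t>0.
\]
Let $\ell_k$ attain $\beta_\phi(\xi_k,r_k)$; the gradients $\nabla\ell_k$ are bounded. As in that proof, the functions
\[
u_k(h)=\frac{(\phi-\ell_k)(\xi_k+r_kh)}{\ep_kr_k}
\]
satisfy $|u_k(h)|\le C\br h^{1+\gamma}$ and subconverge locally uniformly to a function $u$ with $u(0)=0$. By the choice of $\ell_k$, $u$ is not linear. We obtain a contradiction by showing that it is a polynomial.

We first check that the chosen balls are far from the axis. Let $\varrho_k=\varrho(\xi_k)$. Comparison with a constant function gives $\ep_kr_k\le C(\varrho_k+r_k)^{1+a}$, while $r_k^\gamma=o(\ep_k)$. So for large $k$,
\begin{equation}\label{far}
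\lambda_k:=r_k/\varrho_k\le r_k^c\le\ep_k^c,\qquad c=\frac{a-\gamma}{1+a}.
\end{equation}

For $(h,t)\in\R^n\times\R$ with $|(h,t)|\le\ep_k^{-c/2}$, let $x_k(h,t)$ be the point with coordinates
\[
\xi=\xi_k+r_kh,\qquad x_4=\pm\varrho(\xi)+\ell_k(\xi)+r_kt.
\]
These points have $|\xi|<\rho$ and lie within $o(\varrho_k)$ of $x_k(0,0)$, so they avoid the other sheet. Let $X_k=\Theta(x_k(0,0))\in\Sigma$, and with $T_k$ as in \eqref{Tk} put $\Phi_k=T_k\circ\Theta\circ x_k$. Then $\Phi_k(0)=0$, and
\[
\Phi_k(h,t)\in\Sigma_k\iff t=\ep_ku_k(h).
\]
The matrices $D\Phi_k(0)$ and their inverses are bounded, and $|D^j\Phi_k|\le C_j\lambda_k^{j-1}$ for $j\ge2$. By \eqref{far}, $D\Phi_k=D\Phi_k(0)+o(1)$ on the whole domain. So $\Phi_k$ is uniformly bi-Lipschitz and its image contains $B(0,2\ep_k^{-c/3})$.

Choose $\cO_k$ so that $D\Phi_k(0)$ preserves $\R^n\times\{0\}$. Pass to a subsequence along which $D\Phi_k(0)$ converges, and let $M$ be the restriction of the limit to $\R^n$. Over $|y'|\le\ep_k^{-c/3}$, the surface $\Phi_k(\{t=0\})$ is the graph of a function $g_k$ with $g_k(0)=0$, $\nabla g_k(0)=0$ and $|D^jg_k|\le C_j\lambda_k^{j-1}$ for $j\ge2$. Let $p_k$ be its Taylor polynomial of a fixed degree $N\ge2/c$. By \eqref{far}, $p_k$ has coefficients $O(\ep_k^c)$ and
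\[
|g_k(y')-p_k(y')|\le C\ep_k^2|y'|^{N+1}.
\]
The last component of $\Phi_k^{-1}$ vanishes on the graph of $g_k$, and its derivative in $y''$ converges uniformly to a constant $m\ne0$. Hence for $y=\Phi_k(h,t)\in\Sigma_k\cap B(0,\ep_k^{-c/3})$,
\[
\frac{y''-g_k(y')}{\ep_k}=\frac{u_k(h)}{m+o(1)},\qquad|h|\le C|y|.
\]
On bounded subsets of $\Sigma_k$ we also have $y'=Mh+o(1)$. So Proposition \ref{main} applies, with $c/3$ in place of $c$ and with $v=m^{-1}u\circ M^{-1}$. It shows that $u$ is a polynomial, which is the desired contradiction.

\subsection{Step 4: The diffeomorphism}

The functions $\zeta_\pm(w)=\frac12(1\pm\sqrt2\,x_4/|w|)$ equal $1$ on the sheet $x_4=\pm\varrho$ of $\cC$ and $0$ on the other sheet. Define
\[
\Xi(x)=x+\big(\zeta_+(w)\phi_+(\xi)+\zeta_-(w)\phi_-(\xi)\big)e_4,
\]
with $\Xi(x)=x$ on $\cV$. By Steps 2 and 3, $|\phi_\pm|\le C|w|^{1+\gamma}$ and $|\nabla\phi_\pm|\le C|w|^\gamma$, while $|D^j\zeta_\pm|\le C_j|w|^{-j}$. So $D\Xi-\mathrm{Id}$ is $O(|w|^\gamma)$ and has uniformly bounded $\gamma$-H\"older seminorm on the balls $B(x,|w|/2)$. Therefore $\Xi\in C^{1,\gamma}$ and $D\Xi(0)=\mathrm{Id}$. By construction, $\Xi$ maps $\cC$ onto $\Sigma'$ near $0$. The map $F=\Theta\circ\Xi$ proves Theorem \ref{thm3}(b). \qed

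\begin{thebibliography}{CGTW25}

\bibitem[BL15]{BL15} M. Badger and S. Lewis, \emph{Local set approximation: Mattila--Vuorinen type sets, Reifenberg type sets, and tangent sets}, Forum Math. Sigma 3 (2015); arXiv:1409.7851.

\bibitem[CGTW25]{CGTW25} E. Casey, M. Goering, T. Toro and B. Wilson, \emph{Rectifiability and tangents in a rough Riemannian setting}, arXiv:2311.00589.

\bibitem[DKT01]{DKT01} G. David, C. Kenig and T. Toro, \emph{Asymptotically optimally doubling measures and Reifenberg flat sets with vanishing constant}, Comm. Pure Appl. Math. 54 (2001), 385--449.

\bibitem[KT99]{KT99} C. Kenig and T. Toro, \emph{Free boundary regularity for harmonic measures and Poisson kernels}, Ann. of Math. 150 (1999), 369--454.

\bibitem[KP87]{KP87} O. Kowalski and D. Preiss, \emph{Besicovitch-type properties of measures and submanifolds}, J. Reine Angew. Math. 379 (1987), 115--151.

\bibitem[Le13]{Le13} S. Lewis, \emph{Singular points of H\"older asymptotically optimally doubling measures}, arXiv:1301.1993.

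\bibitem[Ni17]{Ni17} A. D. Nimer, \emph{A sharp bound on the Hausdorff dimension of the singular set of an $n$-uniform measure}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1510.03732.

\bibitem[Ni18]{Ni18} A. D. Nimer, \emph{Singular sets of uniformly asymptotically doubling measures}, arXiv:1809.08941.

\bibitem[Pi26]{Pi26} A. Pigati, \emph{Gaussian rigidity and width of measures, with an application to Preiss's theorem}, arXiv:2610.20385.

\bibitem[Pre87]{Pre87} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987), 537--643.

\bibitem[PTT09]{PTT09} D. Preiss, X. Tolsa and T. Toro, \emph{On the smoothness of H\"older doubling measures}, Calc. Var. Partial Differential Equations 35 (2009), 339--363.

\bibitem[Si97]{Si97} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

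\bibitem[St70]{St70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[Te25]{Te25} I. Tejeda, \emph{On the geometry of measures with density bounds in a H\"older anisotropic setting}, arXiv:2509.02954.

\end{thebibliography}
\end{document}
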